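\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\pff}{\noindent{\sc Proof.}\ }
\newcommand{\pfof}[1]{\noindent{\sc Proof of #1.}\ }
\newcommand{\QED}{\hfill$\square$\vskip 10pt}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\begin{center}
{\LARGE\bf Non-integrability of the\\[4pt]
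branching process of $m$-ary search trees}\footnote{
{\it 2020 Mathematics Subject Classification.} Primary: 60C05, 34M15. Secondary: 60J80, 12H05, 32S65.

{\it Key words and phrases.} Search tree. P\'olya urn. Laplace series. Closed form. Differential transcendence. Holomorphic foliation.}

\bigskip
{\it Claude. Autonomous unpublished manuscript}
\end{center}

\noindent{\bf Abstract.}
For $m\geq 27$, the fluctuations of the branching process of $m$-ary search trees are described by a complex random variable $W_1$, whose Laplace series is governed by the equation $y^{(m-1)}=y^m$. For two-color P\'olya urns, the corresponding equations can be integrated and give the limit law explicitly. We prove that this is impossible for search trees. For every $m\geq4$, apart from the obvious rational solutions, no solution can be obtained by solving finitely many linear differential equations and implicit equations, in any order. Nor does any such solution reduce to nonlinear equations of order one or two. In particular the Laplace series of $W_1$ has no closed form. We also prove that the generating function of the composition vector is differentially algebraic if and only if $m\leq3$. The proofs combine the arithmetic of the eigenvalues of the process, two index computations and a general non-integrability criterion for polynomial vector fields.

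\tableofcontents

\section{Introduction}

Insert keys in random order into an $m$-ary search tree. After $N$ insertions, the composition vector $X_N^{DT}\in\N^{m-1}$ counts the nodes that hold $0,1,\dots,m-2$ keys (see Mahmoud \cite{Mah}). In continuous time it becomes a branching process. A particle of type $k$ waits for an exponential time of rate $k$, and is then replaced by one particle of type $k+1$ if $k<m-1$, or by $m$ particles of type $1$ if $k=m-1$. The eigenvalues of this process are the roots of
$$
(\lambda+1)(\lambda+2)\cdots(\lambda+m-1)=m!\,.
$$
For $m\geq27$ the second eigenvalue $\lambda_2$ has real part in $]\frac12,1[$, and the fluctuations are described by the limit of a complex martingale (Chauvin and Pouyanne \cite{CP}, Fill and Kapur \cite{FK}). We write $W_1$ for this limit in continuous time, when the ancestor has type $1$.

Chauvin, Liu and Pouyanne \cite{CLP} proved that $W_1$ has a density, full support and exponential moments. They also showed that its Laplace series $L_1(w)=\E e^{wW_1}$ provides, through $y(z)=-L_1(z^{-\lambda_2})/z$, a solution of
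\begin{equation}\label{ode}
y^{(m-1)}=(m-1)!\;y^m .
\end{equation}
(A constant factor on $y$ gives their form $y^{(m-1)}=y^m$.) Their paper ends with this equation. Integrating it would identify the Laplace series of $W_1$.

With two colors the analogous step can be carried out. Flajolet, Gabarr\'o and Pekari \cite{FGP} and Flajolet, Dumas and Puyhaubert \cite{FDP} solved balanced urns by quadratures. Chauvin, Pouyanne and Sahnoun \cite{CPS} then expressed the Fourier transform of the limit law of a large urn through the inverse of an Abelian integral. In \cite[Section 8.1]{CPS} they raise the question of integrability for more colors, with $m$-ary search trees as an example. Later work describes the regularity of the limit laws \cite{CLP2,Lec} and the full set of solutions of their smoothing equations \cite{MM}. To our knowledge, the question of integrability has remained open.

We settle it for every $m$. Since the answer is negative, we use a generous notion of closed form. In particular it allows inversion, which is already needed for two colors.

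\begin{Def}\label{defC}
Let $\cC$ be the smallest class of holomorphic functions on discs that contains the constants and the identity, is stable under restriction and differentiation, and has the following two properties.
\begin{enumerate}
\item[(L)] If $a_0,\dots,a_{r-1},b\in\cC$, every solution of $f^{(r)}=a_0f+\dots+a_{r-1}f^{(r-1)}+b$ is in $\cC$.
\item[(I)] Let $\phi_1,\dots,\phi_r\in\cC$, let $Q:\C^{2r+1}\to\C^r$ be polynomial, and put
$$R(z,w)=Q\big(z,w_1,\dots,w_r,\phi_1(w_1),\dots,\phi_r(w_r)\big).$$
If $f=(f_1,\dots,f_r)$ is holomorphic, $R(z,f(z))=0$ and $\det\partial_wR(z,f(z))\not\equiv0$, then every $f_j$ is in $\cC$.
\end{enumerate}
The functions of $\cC$ are said to have a \emph{closed form}.
\end{Def}

Rule (I) includes algebraic operations, composition and inversion. Rule (L) includes exponentials and primitives. Thus $\cC$ contains the Liouvillian and holonomic functions, the elliptic functions, the inverses of Abelian integrals, the modular function $j$, and every function whose graph is parametrized by such functions.

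Equation (\ref{ode}) has the solutions $0$ and $\zeta/(c-z)$, where $\zeta^{m-1}=1$ and $c\in\C$. We call them \emph{trivial}.

\begin{Th}\label{thODE}
Let $m\geq4$ and let $y$ be a nontrivial solution of (\ref{ode}) on a disc.
\begin{enumerate}
\item[(i)] The function $y$ has no closed form.
\item[(ii)] Over any differential field $\kk\supseteq\C$ of meromorphic functions, the transcendence degree of $\kk(y,y',y'',\dots)$ is either $0$ or at least $3$.
\end{enumerate}
Consequently, $y$ cannot be reached from closed forms by solving a finite chain of algebraic differential equations of order at most two.
\end{Th}

The bound on $m$ is sharp, since the solutions are rational for $m=2$ and rational or elliptic for $m=3$. The theorem concerns every single solution. This matters because the solution attached to $W_1$ is a very special one.

\begin{Th}\label{thW}
For every $m\geq27$, the Laplace series $L_1$ of $W_1$ has no closed form. Moreover, $L_1$, $L_1'$ and $L_1''$ satisfy no nonzero polynomial relation with closed form coefficients. In particular, the moments $\E W_1^p$ satisfy no linear recurrence with polynomial coefficients.
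\end{Th}

For the joint law of all types, the conclusion is stronger. A function of several variables is \emph{differentially algebraic} when it satisfies an algebraic differential equation in each variable. Equivalently, its partial derivatives generate a field of finite transcendence degree over $\C$.

\begin{Th}\label{thGF}
The generating function
$$
\Phi(z,s)=\sum_{N\geq0}\E\big(s^{X_N^{DT}}\big)z^N,\qquad s\in\C^{m-1},
$$
is differentially algebraic if and only if $m\leq3$.
\end{Th}

The proof of Theorem \ref{thODE}(i) goes as follows. Up to scaling, (\ref{ode}) is a quadratic vector field on $\C^{m-2}$. The location of the eigenvalues shows that this field has no invariant algebraic curve. We cannot classify its invariant varieties of higher dimension, and the argument is built to avoid this. A closed form for one solution equips its Zariski closure with a flag of foliations of a special kind. Such a flag passes to a \emph{minimal} invariant subvariety $V$. There it produces a flat bundle, which by minimality has no pole outside the zeros of the field. Finally, $V$ contains a formal toric surface through one of these zeros. On this surface the flat bundle forces the ratio of two eigenvalues to be rational, and we prove that this never happens.

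Several ingredients come from earlier work. Excluding invariant curves by index formulas is a classical method for Jouanolou's foliations \cite{Jou,LS}, and Lemma \ref{bott} is a case of Bott's vanishing argument \cite{Bott}. In dimension two, the link between integrability and invariant curves is well known (Singer \cite{Sin}, Casale \cite{Cas}, Loray and Pereira \cite{LP}). Section \ref{secFlags} and Lemma \ref{flat} are elementary forms of ideas from Malgrange's Galois groupoid \cite{Mal}, and Proposition \ref{special} is modelled on the specialization theorem of Casale and Davy \cite{CD}. We do not use that theory, and prove what we need from linear differential Galois theory. The weight argument for Theorem \ref{thODE}(ii) follows the proofs of irreducibility of the first Painlev\'e equation by Nishioka \cite{Nis} and Umemura \cite{Ume}.

Section \ref{secField} introduces the vector field and studies its eigenvalues, and Section \ref{secInv} deals with its invariant varieties. Sections \ref{secFlags} and \ref{secCrit} do not depend on search trees, and lead to a general criterion, Theorem \ref{criterion}. The three theorems above are deduced in Section \ref{secLaplace}.

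\section{Definition of the vector field}\label{secField}

This section removes the scaling symmetry of (\ref{ode}) and collects the spectral facts that we need.

\begin{center}
\fbox{\begin{minipage}{125truemm}\it
Unless otherwise stated, $m\geq4$ and $n=m-1$. We put $P(\lambda)=\prod_{j=1}^n(\lambda+j)$, and $\Lambda$ denotes the set of roots of $P-m!$ other than $1$.
\end{minipage}}
\end{center}

\subsection{The differential system}

Put $x_k=y^{(k-1)}/(k-1)!$ for $1\leq k\leq n$, and $x_m=x_1^m$. Then (\ref{ode}) reads $x_k'=kx_{k+1}$. On $\C^n$, consider the vector fields
$$
D=\sum_{k=1}^nkx_{k+1}\frac{\partial}{\partial x_k},\qquad
E=\sum_{k=1}^nkx_k\frac{\partial}{\partial x_k}.
$$
The field $E$ generates the action $s\cdot x=(s^kx_k)_k$ of $\C^*$. If $x_k$ is given the weight $k$, then $D$ raises weights by one. A nonzero solution is trivial exactly when $(1/y)''=0$, that is, when $x_1x_3=x_2^2$.

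The functions $u_k=x_k/x_1^k$, $2\leq k\leq n$, satisfy
\begin{equation}\label{delta}
u'=x_1\,\delta(u),\qquad
\delta=\sum_{k=2}^nk\,(u_{k+1}-u_2u_k)\frac{\partial}{\partial u_k},\qquad u_m=1.
\end{equation}
The zeros of $\delta$ in $\C^{n-1}$ are the points $p_\zeta=(\zeta^{k-1})_k$ with $\zeta^n=1$. Hence $u$ is constant only for trivial solutions. At a point $x\neq0$, the fields $D$ and $E$ are proportional only if $x_1\neq0$ and $u$ is one of the $p_\zeta$.

The linear part of $D-E$ at $(1,\dots,1)$ is $\dot\xi_k=k(\xi_{k+1}-\xi_k)$, with $\xi_m=m\xi_1$. Its characteristic polynomial is $P-m!$. The map $\xi\mapsto(\xi_k-k\xi_1)_{2\leq k\leq n}$ carries it to the linear part of $\delta$ at $p_1$, and the kernel of this map is the eigenline of the eigenvalue $1$. The substitution $u_k\to\zeta^{k-1}u_k$ then shows that
\begin{equation}\label{eigen}
\mbox{the eigenvalues of $\delta$ at $p_\zeta$ are the numbers $\zeta\lambda$, $\lambda\in\Lambda$.}
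\end{equation}

\subsection{Spectral properties}

Note that $m!=\prod_{j=1}^n(j+1)$, so every $\lambda\in\Lambda$ has $\Re\lambda<1$. The roots are simple \cite{Mah} and nonzero. On $[-n,-1]$ we have $|P|\leq n!$, and $|P|$ is monotone on each side of this interval. So the only possible real element of $\Lambda$ is $-m-1$.

\begin{Prop}\label{spectral}
\begin{enumerate}
\item[(i)] Every $\lambda\in\Lambda$ satisfies $\Re(-1/\lambda)<1/5$.
\item[(ii)] The ratio of two distinct elements of $\Lambda$ is never rational.
\end{enumerate}
\end{Prop}

We first show that the curve $|P|=m!$ is star-shaped.

\begin{Lem}\label{star}
For $0<\theta<\pi$ there is a unique $r(\theta)>0$ such that $|P(r(\theta)e^{i\theta})|=m!$. The function $r$ is strictly increasing.
\end{Lem}

\pff
Let $\lambda=-x+i\tau$, with $\tau>0$ and $|P(\lambda)|=m!$. We prove that the radial derivative of $\log|P|$ is positive at $\lambda$, that is,
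\begin{equation}\label{S}
S:=\Re\sum_{j=1}^n\frac{\lambda}{\lambda+j}=\sum_{j=1}^n\frac{\tau^2-x(j-x)}{|\lambda+j|^2}>0 .
\end{equation}
As $P(0)<m!$, this gives the first assertion. The second follows because $|P(re^{i\theta})|$ is strictly decreasing in $\theta$.

Inequality (\ref{S}) is clear if $x\leq0$ or $x\geq n$, so let $0<x<n$. Put $\ell(w)=\log|\lambda+w|$ for real $w$. We shall use the midpoint rule in the form
\begin{equation}\label{mid}
\Big|\sum_{j=1}^nh'(j)-h(n+\tfrac12)+h(\tfrac12)\Big|\leq\frac18\int_{\mathbb R}|h'''|,
\end{equation}
together with $\int_{\mathbb R}|\lambda+w|^{-2}dw=\pi/\tau$ and $\int_{\mathbb R}|\lambda+w|^{-3}dw=2/\tau^2$.

\medskip
$\bullet$ \emph{If $x\leq(m+1)/2$, then $\tau^2>x+1$.} Suppose that $\tau^2\leq x+1$. Then $|\lambda+j|<j+1$ for all $j>x/2$. This contradicts $|P(\lambda)|=m!$ if $x<2$. If $x\geq2$, let $J=\lceil2x-2\rceil$, so that $x/2\leq J\leq n$ and $|x-\frac{J+1}2|\leq\frac12$. The arithmetic mean of $|\lambda+j|^2$ over $1\leq j\leq J$ is at most
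$$
\frac{J^2-1}{12}+\frac14+\frac J2+2<\Big(\frac{J+4}3\Big)^2 .
$$
Moreover $(\frac{J+4}3)^J\leq(J+1)!$ by induction: for $J\geq2$, the quotient of two consecutive left-hand sides is at most $(J+3)^4/(J+4)^3\leq J+1$. Hence $\prod_{j\leq J}|\lambda+j|<(J+1)!$, and again $|P(\lambda)|<m!$.

\medskip
$\bullet$ \emph{If $\tau^2\geq x+1$, then $S>0$.} Take $h(w)=w\ell(w)$. Then
$$
\sum_{j=1}^nh'(j)=\log m!+n-S,\qquad
h'''(w)=-\Re\Big(\frac1{(\lambda+w)^2}+\frac{2\lambda}{(\lambda+w)^3}\Big).
$$
Here $\tau\geq1$ and $|\lambda|\leq\tau^2$, so the error in (\ref{mid}) is at most $\frac\pi8+\frac12<1$. The function $|\lambda+w|^2-(w+1)^2$ is affine and decreasing in $w$. It vanishes somewhere in $[1,n]$ because $|P(\lambda)|=m!$. Therefore
$$
h(n+\tfrac12)-h(\tfrac12)\leq(n+\tfrac12)\log(n+\tfrac32)-\tfrac12\log\tfrac32 .
$$
By concavity of the logarithm, $\log m!+n\geq(n+\frac32)\log(n+\frac32)-\frac32\log\frac32$. Thus $S>\log\frac{2n+3}3-1\geq\log3-1>0$.

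\medskip
$\bullet$ \emph{The remaining case is $(m+1)/2<x<n$ and $\tau^2<x+1$.} The first step, applied to the symmetric point $-m-\overline\lambda$, gives $\tau^2>m+1-x$. We also have
$$
|\lambda+\tfrac12|^2-|\lambda+n+\tfrac12|^2=n(2x-m),\qquad|\lambda+\tfrac12|^2<x^2+\tfrac54 .
$$
So (\ref{mid}) with $h=\ell$ yields
$$
\sum_{j=1}^n\frac{j-x}{|\lambda+j|^2}\leq-\frac{n(2x-m)}{2(x^2+\frac54)}+\frac1{2(m+1-x)} .
$$
The right-hand side is nonpositive. Indeed $n(2x-m)(m+1-x)-x^2-\frac54$ is concave, and its values at the two ends of the interval are $(n^2-9)/4$ and $n^2-2n-\frac54$. Hence $S>0$.
\QED

\pfof{Proposition \ref{spectral}}
(i) The inequality $\Re(-1/\lambda)\geq1/5$ means that $|\lambda+\frac52|\leq\frac52$. On the boundary of this disc, with $x=-\Re\lambda\in[0,5]$,
$$
|(\lambda+1)(\lambda+2)(\lambda+3)|^2=(1+3x)(4+x)(9-x).
$$
This function increases strictly on $[0,5]$, up to the value $24^2$. In the disc we also have $|\lambda+j|\leq j$ for $j\geq4$. By the maximum principle, $|P|<m!$ in the disc, except when $n=3$ and $\lambda=-5$. In that case $P(\lambda)=-24\neq m!$.

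\medskip
(ii) Two distinct elements of $\Lambda$ with a real ratio are nonreal, and by Lemma \ref{star} this ratio is negative. Suppose then that $\lambda$ and $-c\lambda$ belong to $\Lambda$, with $c\in\Q$ and $c\geq1$. The same holds for every Galois conjugate of $\lambda$, so these conjugates are nonreal. A conjugate with argument $\theta\in\,]0,\pi[$ satisfies $r(\pi-\theta)=c\,r(\theta)$. By Lemma \ref{star}, this determines $\theta$ and forces $\theta\leq\pi/2$.

Hence $\lambda$ is a quadratic integer with $0\leq\Re\lambda<1$. Its minimal polynomial is $X^2-eX+b$, with $e\in\{0,1\}$ and $b\geq1$. We may take $\Im\lambda>0$. The arguments of the $\lambda+j$ lie in $]0,\pi/2[$ and add up to a multiple of $2\pi$, so $n\geq5$. Taking norms,
\begin{equation}\label{norm}
\prod_{j=1}^n(j^2+ej+b)=m!^2 .
\end{equation}

$\bullet$ Let $e=1$. Then $b$ is even, and (\ref{norm}) reads $m=\prod_j\big(1+\frac b{j(j+1)}\big)$. We have $m>2b$: this is clear for $b=2$, and the first five factors give it for $b\geq4$. Let $p\equiv3\pmod4$ be a prime factor of $2b-1$. Then $p$ divides $m!$. But $4(j^2+j+b)\equiv(2j+1)^2+1\not\equiv0\pmod p$, which contradicts (\ref{norm}).

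$\bullet$ Let $e=0$. Unless $4\mid b$ or $b\equiv7\pmod 8$, the exponent of $2$ on the left of (\ref{norm}) is at most $2\lfloor m/2\rfloor$, which is too small. For $p=3$ or $5$, unless $p^2\mid b$ or $-b$ is a nonzero square modulo $p$, the exponent of $p$ is at most $\lfloor n/p\rfloor$, which is also too small. These three conditions exclude all $b<36$. Now (\ref{norm}) reads $m^2=\prod_j(1+b/j^2)$. The first five factors give $m>3b$, so there is a sixth factor, and then $m>4b$. Let $p\equiv3\pmod4$ be a prime factor of $4b-1$. It divides $m!$, whereas $4(j^2+b)\equiv(2j)^2+1\not\equiv0\pmod p$. This is again a contradiction.
\QED

\section{Invariant varieties}\label{secInv}

Varieties are complex, algebraic and irreducible. A closed subvariety is \emph{invariant} under a vector field if its ideal is stable under the field. Recall that in characteristic zero the minimal primes over a stable ideal are stable. We consider three properties of a polynomial vector field on $\C^d$.
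\begin{enumerate}
\item[(H1)] At each zero, the eigenvalues $\mu_1,\dots,\mu_d$ are nonzero, and $\mu_i/\mu_j\notin\Q$ for $i\neq j$.
\item[(H2)] Every invariant variety of positive dimension contains a zero.
\item[(H3)] There is no invariant algebraic curve.
\end{enumerate}

\begin{Th}\label{thH}
For every $m\geq4$, the field $\delta$ of (\ref{delta}) satisfies (H1), (H2) and (H3).
\end{Th}

Property (H1) follows from (\ref{eigen}) and Proposition \ref{spectral}(ii). The other two are Lemmas \ref{bott} and \ref{nocurve} below.

\subsection{Local structure at a zero}

\begin{Lem}\label{local}
Let $p$ be a zero of a vector field $\delta$ satisfying (H1). There are formal coordinates $v_1,\dots,v_d$ at $p$, which diagonalize the linear part of $\delta$, with the following properties.
\begin{enumerate}
\item[(i)] The irreducible invariant formal curves are the $d$ axes. On the $a$-th axis, $\delta=\mu_av_a\,\partial/\partial v_a$.
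\item[(ii)] Let $V\ni p$ be an invariant variety of dimension at least $2$. Then there are indices $a\neq b$, an integer $e\geq1$ and a local homomorphism $\widehat{\mathcal O}_{V,p}\to\C[[t_1,t_2]]$ that maps $v_a$ to $t_1^e$, $v_b$ to $t_2^e$, and every $v_j$ with $j\neq a$ to a multiple of $t_2$.
\end{enumerate}
\end{Lem}

\pff
By the Poincar\'e--Dulac theorem \cite[Chapter I]{IY}, there are formal coordinates in which the semisimple part of $\delta$ is $\delta_s=\sum\mu_jv_j\partial/\partial v_j$. Then $\delta v_j$ contains only monomials $v^\alpha$ with $\sum\alpha_i\mu_i=\mu_j$. Apply the Jordan decomposition modulo each power of the maximal ideal. It shows that a $\delta$-stable ideal is $\delta_s$-stable. It also shows that a $\delta_s$-stable ideal is stable under $\delta_\varphi=\sum\varphi(\mu_j)v_j\partial/\partial v_j$, for every $\Q$-linear map $\varphi:\C\to\Q$.

(i) By (H1), the only pure power of $v_a$ that occurs in some $\delta v_j$ is the linear term of $\delta v_a$. So the axes are invariant and $\delta$ acts on them as stated. Conversely, take an irreducible $\delta_s$-stable formal curve with parameter $t$, and write $\delta_s=h(t)\,t\,d/dt$ on it. Every $v_j$ that is nonzero on the curve satisfies $\mu_j=h(0)\operatorname{ord}_tv_j$. By (H1) there is only one such $j$.

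(ii) Start from a formal branch of $V$. Cut it by a hyperplane $v_j=0$ that does not contain it, take a component, and repeat as needed. We obtain a $\delta_s$-stable quotient domain $A$ of $\widehat{\mathcal O}_{V,p}$ of dimension $2$. One more cut shows that this surface contains an axis, say the $a$-th. Cutting by $v_a=0$ shows that it contains another one, say the $b$-th.

The ring $A$ is finite over a power series ring in two variables. Hence any three $\C$-derivations of $A$ are dependent over its fraction field, and a fraction killed by two independent derivations is constant. Apply this to the $\delta_\varphi$. For each $j$ with $v_j\neq0$ in $A$, we first get $\mu_j=r_j\mu_a+s_j\mu_b$ with $r_j,s_j\in\Q$. For a common denominator $e$, we then get
$$
v_j^e=c_j\,v_a^{er_j}v_b^{es_j},\qquad c_j\in\C^*.
$$
Valuations along the two axes give $r_j,s_j\geq0$, and (H1) gives $s_j>0$ for $j\neq a$. Thus $A$ is finite over $\C[[v_a,v_b]]$. Embed $A$ in an algebraic closure of its fraction field, and put $t_1=v_a^{1/e}$ and $t_2=v_b^{1/e}$. Each nonzero $v_j$ becomes a constant multiple of $t_1^{er_j}t_2^{es_j}$.
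\QED

\subsection{Two index computations}

We return to the field (\ref{delta}). To an invariant variety $V\subseteq\C^{n-1}$ we attach its \emph{cone}, the closure in $\C^n$ of the set of points $s\cdot(1,u)$ with $s\in\C^*$ and $u\in V$. The cone is invariant under $D$ and $E$, and has dimension $\dim V+1$.

\begin{Lem}\label{bott}
The field $\delta$ satisfies (H2).
\end{Lem}

\pff
Suppose that $V$ has dimension $q\geq1$ and contains no zero. Let $C$ be its cone. Then $D$ and $E$ are independent at every point of $C\setminus\{0\}$.

Put $\varrho=(\sum_k|x_k|^{2n!/k})^{1/n!}$, so that $\varrho(s\cdot x)=|s|^2\varrho(x)$. The form $\vartheta_0=\partial\log\varrho$ and the Hermitian metric $\sum\varrho^{-k}|dx_k|^2$ are $\C^*$-invariant, and $\vartheta_0(E)=1$. Where $D$ and $E$ are independent, define a $(1,0)$-form $\vartheta$ by $\vartheta(E)=1$, $\vartheta(D)=0$, and $\vartheta=0$ on the orthogonal complement of these two vectors. This form is smooth and $\C^*$-invariant. The contractions of $\bar\partial\vartheta$ with the holomorphic fields $D$ and $E$ vanish. Since $\dim C=q+1$, it follows that $(\bar\partial\vartheta)^q=0$ on the smooth part of $C$.

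Pull everything back by the finite map $x_k=t_k^k$. A component of the preimage of $C$ defines a $q$-dimensional subvariety $Z$ of $\mathbb P^{n-1}$. The form $\bar\partial\vartheta_0$ descends to $\mathbb P^{n-1}$ and represents a nonzero multiple of the hyperplane class. The form $\vartheta-\vartheta_0$ descends to a neighbourhood of $Z$. By Stokes' formula, $0=\int_Z(\bar\partial\vartheta)^q=\int_Z(\bar\partial\vartheta_0)^q\neq0$, which is absurd.
\QED

\begin{Lem}\label{nocurve}
The field $\delta$ satisfies (H3).
\end{Lem}

\pff
Let $V$ be an invariant curve. On its smooth projective model, let $\omega$ be the rational $1$-form such that $\omega(\delta)=1$. By (\ref{delta}), along a solution we have $\omega=x_1\,dz$ and $u_2\omega=dx_1/x_1$. There are three kinds of places.

$\bullet$ At a point where $\delta\neq0$, the curve is a trajectory. So $\omega$ is regular and nonzero, and $u_2\omega$ is regular.

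$\bullet$ A branch through $p_\zeta$ is an axis by Lemma \ref{local}(i), with eigenvalue $\zeta\lambda$ for some $\lambda\in\Lambda$. There $\omega$ has a simple pole, and $u_2\omega$ has residue $1/\lambda$. Let $M$ be the number of these places.

$\bullet$ There is at least one place at infinity. After scaling and a ramified change of parameter, its branch lifts to an arc in the cone $C$ through a point $x^0\neq0$ with $x_1^0=0$. The fields $D$ and $E$ are independent at $x^0$. So the surface $C$ is locally swept out by the points $s\cdot x(z)$, where $x(z)$ is the solution with $x(0)=x^0$. Hence $z$ parametrizes the branch, with some ramification index $e\geq1$. Let $\nu\geq1$ be the order of $x_1(z)$ at $0$. Then $\omega$ has order $(\nu+1)/e-1$, and $u_2\omega$ has residue $\nu/e$. As $e$ divides $\nu+1$, we have $\nu/e\geq1/2$.

Let $\kappa\geq1/2$ be the sum of $\nu/e$ over the places at infinity. The residue theorem expresses $\kappa$ as a sum of $M$ terms $-1/\lambda$. By Proposition \ref{spectral}(i), $\kappa<M/5$. The divisor of $\omega$ has degree at least $-2$, so $-2\leq-M+\kappa$. Therefore $5\kappa<\kappa+2$, which contradicts $\kappa\geq1/2$.
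\QED

\section{Closed forms and flags of foliations}\label{secFlags}

We now attach to closed forms a geometric structure that passes to subfields and to invariant subvarieties.

\subsection{Tame steps}

Let $Y$ be a smooth variety, $\cF\subseteq TY$ an algebraic subbundle of rank one, and $\gamma$ a nonconstant holomorphic map from a disc to $Y$ that is tangent to $\cF$. We freely shrink the disc, reparametrize $\gamma$, and replace $Y$ by a Zariski open subset that meets $\gamma$. We write $\cM$ for the field of meromorphic functions on the disc. A \emph{foliation} is an integrable algebraic subbundle $\cG$ with $\cF\subseteq\cG\subseteq TY$. Its local leaf containing $\gamma$ is denoted by $\Sigma_\cG$.

\begin{Def}
A holomorphic function $f$ on $\Sigma_\cG$ is \emph{tame} if the functions $(\xi_1\cdots\xi_jf)\circ\gamma$, where $j\geq0$ and the $\xi_i$ are algebraic sections of $\cG$, generate a field of finite transcendence degree over $\C$.

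An inclusion of foliations $\cG\supseteq\cG'$ is a \emph{tame step} if there is a map $g:\Sigma_\cG\to\C^q$ with tame components such that $\ker dg=\cG'$.
\end{Def}

In other words, take regular functions of $Y$ as coordinates on $\Sigma_\cG$. Then $f$ is tame when its Taylor coefficients at $\gamma(t)$, as functions of $t$, lie in a field of finite transcendence degree. We shall use four simple facts.

\begin{enumerate}
\item[(T1)] Regular functions are tame. Composition and the inverse function theorem preserve tameness, because they act rationally on Taylor coefficients.

\item[(T2)] In a tame step, $g$ can be taken to be a submersion vanishing on $\gamma$. Every function on $\Sigma_\cG$ killed by $\cG'$ is then a power series in $g$. So all these functions are tame, with one common field.

\item[(T3)] Let $\pi:Y_1\to Y$ be a morphism that maps a curve $\gamma_1$ to $\gamma$, and let $\cH$ be a foliation of $Y_1$ with $d\pi(\cH)\subseteq\cG$. If $\cG\supseteq\cG'$ is tame, then so is $\cH\supseteq\cH\cap d\pi^{-1}(\cG')$, provided that the latter is a foliation. One takes $g\circ\pi$.

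\item[(T4)] Let $\delta$ generate $\cF$, and let $\xi_1,\dots,\xi_q$ be a basis of $\cG$ modulo $\cG'$ on an affine open set. For $f$ killed by $\cG'$, commuting vector fields expresses all derivatives of order at most $j$ through the ordered monomials $\xi^\alpha f$ with $|\alpha|\leq j$. In particular
$$
\delta\,\xi^\alpha f=\sum_{|\beta|\leq|\alpha|}A_{\alpha\beta}\,\xi^\beta f,
$$
with regular coefficients that do not depend on $f$. The values of the $\xi^\alpha f$ at one point are arbitrary. So along a trajectory of $\delta$ these vectors run through all solutions of this linear system.
\end{enumerate}

A finitely generated field $\C\subsetneq K\subseteq\cM$ is the function field of the Zariski closure $Y$ of the curve $\gamma$ formed by its generators. We call $K$ \emph{foliated} if $\gamma$ is tangent to an algebraic subbundle $\cF$ of rank one on a dense open subset of $Y$. We call it \emph{flagged} if moreover there is a chain of tame steps
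$$
TY=\cG_0\supseteq\cG_1\supseteq\dots\supseteq\cG_r=\cF .
$$
Here $\gamma$ is Zariski dense. So $\cF$ is unique, and all algebraic objects may be assumed regular and of constant rank. A foliated field that contains the variable $z$ is stable under $d/dz$.

\begin{Prop}\label{closed}
Let $f\in\cC$. Every disc in the domain of $f$ contains a smaller disc on which $z$ and $f$ belong to a flagged field.
\end{Prop}

\pff
The field $\C(z)$ is flagged. We follow the construction of $\cC$, after a remark on composita. Let $K_0,\dots,K_r$ be flagged fields, and let $Y$ correspond to their compositum, with projections $\pi_j$. Suppose that $\bigcap_jd\pi_j^{-1}(\cF_j)$ has rank at most one. It is tangent to $\gamma$, so the compositum is foliated. Pulling back the flags one after the other by (T3) shows that it is flagged. The hypothesis holds when all the $K_j$ contain $z$, since a derivation in the intersection that kills $z$ is zero.

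$\bullet$ Rule (L). Let $K$ be a flagged field containing $z$ and the coefficients. Write the equation as a homogeneous first order system over $K$, with fundamental matrix $B(z)$. The field $K(B)$ is foliated. Pull back the flag of $K$, down to $d\pi^{-1}(\cF)$. The leaf of this last foliation has coordinates among $z$ and the entries of the matrix variable $\mathbf b$. On it, the map $g=B(z)^{-1}\mathbf b$ is tame, and the kernel of $dg$ is the rank one foliation of $K(B)$. So $K(B)$ is flagged.

$\bullet$ Rule (I). For each nonconstant $f_j$, take a flagged field containing the identity and $\phi_j$, and compose its elements with $f_j$. This is a reparametrization, so we get a flagged field $K_j$. Put $K_0=\C(z)$. Let $\xi$ be a derivation in the intersection above, with $\xi z=0$. Then $\xi(\phi_j(f_j))=\phi_j'(f_j)\,\xi f_j$ for all $j$. Applying $\xi$ to $R(z,f)=0$ gives $\xi f_j=0$ for all $j$, because the Jacobian is nonzero. Hence $\xi$ vanishes on each $K_j$, and the compositum is flagged.
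\QED

\subsection{Subfields}\label{secSub}

\begin{Prop}\label{descent}
A foliated subfield of a flagged field is flagged.
\end{Prop}

The main point is that tame first integrals always define an algebraic foliation. To prove this we work with Taylor series.

Let $K$ be foliated. Choose a generator $\delta$ of $\cF$ and parametrize $\gamma$ as a trajectory of $\delta$. The derivation of $\cM$ then extends $\delta$, and we give it the same name. Let $\cG$ be a foliation, let $y_1,\dots,y_d\in K$ be coordinates along its leaves, and let $\partial_1,\dots,\partial_d$ be the dual commuting basis of $\cG$. A function $f$ on $\Sigma_\cG$ has the Taylor series
$$
\hat f=\sum_\alpha(\partial^\alpha f)(\gamma)\,\frac{w^\alpha}{\alpha!}\in\cM[[w_1,\dots,w_d]] .
$$
For $a\in K$ we have $\hat a\in K[[w]]$. A field $\xi=\sum a_i\partial_i$ acts on series as $\hat\xi=\sum\hat a_i\,\partial/\partial w_i$.

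Let $K\subseteq\cE\subseteq\cM$, and let $\theta:\cE\to\cM$ be a derivation whose restriction to $K$ is an $\cM$-linear combination of the $\partial_i$. On $\cE[[w]]$, put
$$
\nabla_\theta=\theta-\sum_i\theta(y_i)\frac{\partial}{\partial w_i},
$$
where $\theta$ acts on the coefficients. Directly from the definitions,
\begin{equation}\label{nabla}
\nabla_\theta\hat a=0\quad(a\in K),\qquad[\nabla_\theta,\hat\xi]=0,\qquad[\nabla_\theta,\nabla_{\theta'}]=\nabla_{[\theta,\theta']},
\end{equation}
the last identity holding whenever the compositions are defined. The chain rule gives $\nabla_\delta\hat f=0$ for every holomorphic $f$.

A \emph{formal first integral} is a series $f\in\cM[[w]]$ with $\nabla_\delta f=\hat\delta f=0$. These series are exactly the formal power series, with constant coefficients, in $d-1$ independent holomorphic first integrals vanishing on $\gamma$. So they are not affected by shrinking the disc. Let $\cT$ be the set of those whose coefficients lie in a field of finite transcendence degree.

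By (T4), the coefficients of all formal first integrals generate an increasing union of Picard--Vessiot extensions of $K$. Let $G$ be its group of differential automorphisms over $K$. By the Galois correspondence \cite[Chapter 1]{PS}, the fixed field of $G$ is $K$. Acting on coefficients, $G$ preserves $\cT$.

\begin{Lem}\label{galois}
There is a tame step $\cG\supseteq\cG'$, of some corank $q\geq0$, such that $\cT=\C[[f_1,\dots,f_q]]$, where the $f_a$ are independent first integrals of $\cG'$ vanishing on $\gamma$.
\end{Lem}

\pff
Consider the span of the linear parts of the elements of $\cT$, and let $q$ be its dimension. It is $G$-stable, so its reduced echelon basis is defined over $K$. Its annihilator is thus an algebraic subbundle $\cG'\subseteq\cG$ of corank $q$, which contains $\cF$. For $\xi\in\cG'$ and $f\in\cT$, the series $\hat\xi f$ has no constant term. We claim that it is zero.

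Let $f\in\cT$, and let $\cE$ be the field generated over $K$ by its coefficients. It is stable under $\delta$, because $\nabla_\delta f=0$. Consider the derivations of $\cE$ whose restriction to $K$ is a combination of the $\partial_i$. They form a finite-dimensional $\cE$-vector space, stable under $[\delta,\cdot]$. Solving this linear system on a smaller disc gives derivations $\theta:\cE\to\cM$ that commute with $\delta$ and span that space over $\cM$. In particular the vectors $(\theta y_i)_i$ span $\cM^d$. Each such $\theta$ takes its values in a finitely generated extension of $\cE$. By (\ref{nabla}), $\nabla_\theta f\in\cT$.

Suppose that the claim fails for some $\xi$. Choose $f\in\cT$ such that $h=\hat\xi f\neq0$ has minimal order $\nu\geq1$. The part of degree $\nu-1$ of $\hat\xi(\nabla_\theta f)=\nabla_\theta h$ is $-\sum\theta(y_i)\,\partial h_\nu/\partial w_i$. It is nonzero for a suitable $\theta$, which contradicts minimality.

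Hence $\cG'=\{\xi\in\cG:\hat\xi\,\cT=0\}$, so $\cG'$ is integrable. Choose $f_1,\dots,f_q\in\cT$ with no constant terms and with independent linear parts. A series killed by all $\hat\xi$, $\xi\in\cG'$, is a series in the $f_a$ with coefficients in $\cM$. These coefficients are constant if the series is also killed by $\nabla_\delta$. Thus $\cT=\C[[f_1,\dots,f_q]]$, and the holomorphic first integrals of $\cG'$ on $\Sigma_\cG$ are tame.
\QED

\pfof{Proposition \ref{descent}}
Let $\pi:Y_1\to Y$ correspond to an inclusion $K\subseteq K_1$ of foliated fields, and let $(\cG_i)_{i\leq r}$ be a flag of $Y_1$. Let $\cH\supsetneq\cF$ be a foliation of $Y$. It suffices to find a tame first integral of $\cF$ on $\Sigma_\cH$ with nonzero differential along $\gamma$. Lemma \ref{galois} then gives a tame step $\cH\supsetneq\cH'$, and we iterate from $\cH=TY$.

Put $\cK_i=\cG_i\cap d\pi^{-1}(\cH)$. These foliations form a chain of tame steps by (T3), and $d\pi(\cK_0)=\cH$, $d\pi(\cK_r)=\cF$. Let $i$ be the first index with $d\pi(\cK_i)\neq\cH$. Let $g:\Sigma_{\cK_{i-1}}\to\C^q$ be a tame submersion with kernel $\cK_i$, vanishing on the curve.

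At a point of the curve, $d\pi$ induces a surjection from $\cK_{i-1}/\cK_i\simeq\C^q$ onto $\cH/d\pi(\cK_i)\neq0$. Choose a linear subspace $B\subseteq\C^q$ on which it is bijective, and put $\Sigma'=g^{-1}(B)$. Near that point, $\pi:\Sigma'\to\Sigma_\cH$ is a submersion whose kernel lies in $\cK_i$. So $g|_{\Sigma'}=f\circ\pi$ for a submersion $f:\Sigma_\cH\to B$. The map $f$ is constant along $\cF$, because $\Sigma'$ is a union of leaves of $\cK_i$. It is obtained from tame maps by the inverse function theorem, so it is tame by (T1).
\QED

\subsection{Specialization}

Let $\delta$ be a polynomial vector field on $\C^d$. An invariant variety $V$ of positive dimension is \emph{minimal} if it contains no other invariant variety of positive dimension. Every nonconstant trajectory in $V$ is then Zariski dense in $V$.

\begin{Prop}\label{special}
Let $\gamma$ be a nonconstant trajectory of $\delta$ whose coordinates generate a flagged field. Let $Y$ be its Zariski closure, and let $V\subseteq Y$ be minimal. Then $V$ contains a nonconstant trajectory whose coordinates generate a flagged field.
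\end{Prop}

\begin{Lem}\label{semi}
Let $U$ be a smooth affine variety with a regular vector field, and let $A$ be a square matrix of regular functions. For a trajectory $\gamma$, let $d(\gamma)$ be the transcendence degree over $\C$ of the field generated by $\gamma$ and the solutions of $B'=A(\gamma)B$. If $\gamma$ is Zariski dense, then $d(\gamma_0)\leq d(\gamma)$ for every trajectory $\gamma_0$.
\end{Lem}

\pff
Let $B$ be a fundamental matrix along $\gamma$. The Zariski closure of $(\gamma,B)$ in $U\times\mathrm{GL}$ is invariant and has dimension $d(\gamma)$. Its projection contains a dense open set $U'\subseteq U$. Thus $d(\gamma_x)\leq d(\gamma)$ for the trajectory $\gamma_x$ starting at any $x\in U'$.

Let $B_x$ be the solution along $\gamma_x$ with $B_x(0)=I$. Suppose that $d(\gamma)+1$ coordinates of $(\gamma_x,B_x)$ are algebraically independent for $x=\gamma_0(0)$. This means that countably many Wronskians of monomials are nonzero. They depend holomorphically on $x$. By Baire's theorem they are all nonzero for some nearby $x\in U'$, a contradiction.
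\QED

\pfof{Proposition \ref{special}}
Assume that $V\neq Y$. Let $\widetilde Y$ be the normalization of the blow-up of $Y$ along $V$. The field $\delta$ lifts to the blow-up, since the ideal of $V$ is stable. It then lifts to $\widetilde Y$ by Seidenberg's theorem \cite{Sei}: a derivation of a Noetherian domain containing $\Q$ preserves its integral closure.

Some prime divisor of $\widetilde Y$ dominates $V$. Near a general point $x_0$ of this divisor, $\widetilde Y$ is smooth and $\delta\neq0$. Moreover the foliations $\cG_i$ of the flag extend there as subbundles, because a saturated subsheaf of the tangent sheaf is a subbundle outside codimension two. The trajectory $\gamma_0$ through $x_0$ projects to a nonconstant trajectory in $V$.

Fix $i$, and consider the linear systems (T4) of the step $\cG_{i-1}\supseteq\cG_i$ on an affine neighbourhood of $x_0$. By (T2), their degrees $d(\gamma)$ are bounded independently of the order $j$. By Lemma \ref{semi}, the same bound holds along $\gamma_0$. So every step is tame along $\gamma_0$. Restricting to the Zariski closure of $\gamma_0$ by (T3), we see that the field generated by $\gamma_0$ is flagged. Proposition \ref{descent} gives the same for its projection to $V$.
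\QED

\section{A non-integrability criterion}\label{secCrit}

\begin{Th}\label{criterion}
Let $\delta$ be a polynomial vector field on $\C^d$ satisfying (H1), (H2) and (H3). Then the coordinates of a nonconstant trajectory never lie in a flagged field. In particular, they do not all have a closed form, whatever the parametrization of the trajectory.
\end{Th}

The proof rests on the following construction.

\begin{Lem}\label{flat}
Let $V$ be a minimal invariant variety of dimension at least $2$, containing a nonconstant trajectory that generates a flagged field. Let $V^\circ$ be the complement in $V$ of the zeros of $\delta$. Then $V^\circ$ is smooth, and it carries
\begin{itemize}
\item a $\delta$-invariant subbundle $\cG'\subsetneq TV^\circ$ containing $\delta$,
\item an algebraic vector bundle $\cV$ with a flat connection $\nabla$ without poles,
\item a surjection $\cV\to\cN:=TV^\circ/\cG'$ that carries $\nabla_\delta$ to the Lie derivative $[\delta,\cdot]$.
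\end{itemize}
\end{Lem}

\pff
We first construct these objects over $K=\C(V)$, then show that they extend to $V^\circ$.

\medskip
$\bullet$ \emph{A finite-dimensional Lie algebra.} Apply Lemma \ref{galois} with $\cG=TV$. It gives $\cG'$ and $f=(f_1,\dots,f_q)$. We have $q\geq1$, because $K$ is flagged and $\dim V\geq2$. Let $\cE$ be the field generated over $K$ by the coefficients of $f$. It has finite transcendence degree, and it is $G$-stable since $\cT=\C[[f]]$.

For $\theta\in\Der_\C\cE$, the series $\nabla_\theta f_a$ are killed by $\cG'$, by (\ref{nabla}). Hence
$$
\nabla_\theta f=\psi_\theta(f)
$$
for a unique formal vector field $\psi_\theta$ in $q$ variables with coefficients in $\cE$. The map $\theta\mapsto\psi_\theta$ is $\cE$-linear, so its image $\mathcal I$ has finite dimension. As in the proof of Lemma \ref{galois}, $\cM\otimes\Der_\C\cE$ is spanned by derivations $\theta$ commuting with $\delta$. For these, $\nabla_\theta f_a\in\cT$, so $\psi_\theta$ has constant coefficients. Therefore $\mathcal I$ has a basis with constant coefficients, and it is stable under all derivations of the coefficients. The last identity in (\ref{nabla}) reads
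$$
\psi_{[\theta,\theta']}=\theta\psi_{\theta'}-\theta'\psi_\theta+[\psi_\theta,\psi_{\theta'}] .
$$
It follows that $[\mathcal I,\mathcal I]\subseteq\mathcal I$.

\medskip
$\bullet$ \emph{The flat connection.} Let $\widehat\cN_\cE$ be the module of formal vector fields in $w$ with coefficients in $\cE$, modulo those spanned by the $\hat\xi$, $\xi\in\cG'$. A basis of $\cN$ over $K$ identifies it with $\cE[[w]]^q$, and both $\nabla_\theta$ and $G$ act componentwise. The differential $df:\widehat\cN_\cE\to\cE[[w]]^q$ is an isomorphism. Let $\cV_\cE$ be the finite-dimensional space of the elements
$$
\eta_\theta=(df)^{-1}\nabla_\theta f=(df)^{-1}\psi_\theta(f),\qquad\theta\in\Der_\C\cE .
$$
It has four properties.
\begin{enumerate}
\item[(a)] It is stable under every $\nabla_\theta$. Indeed, if $df(\eta)=\psi(f)$ with $\psi\in\mathcal I$, then $df(\nabla_\theta\eta)=\big(\theta\psi+[\psi_\theta,\psi]\big)(f)$.
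\item[(b)] It is $G$-stable. Indeed, for $\sigma\in G$, the map $\sigma f$ is an invertible series in $f$ with constant coefficients. Such a change of $f$ does not affect $\eta_\theta$, so $\sigma\eta_\theta=\eta_{\sigma\theta\sigma^{-1}}$.
\item[(c)] Evaluation at $w=0$ maps it onto $\cE\otimes\cN$, because $\eta_\theta(0)=-\sum\theta(y_i)\partial_i$.
\item[(d)] Its elements satisfy $[\hat\delta,\eta]=0$, because $\hat\delta$ kills both $f$ and $\psi(f)$.
\end{enumerate}
By (b), $\cV_\cE$ is spanned by its subspace $\cV$ of elements with coefficients in $K$. This is a finite-dimensional space of infinite jets of sections of $\cN$. By (a), it is stable under the operators $\nabla_\xi$, $\xi\in\Der_\C K$, which form the canonical flat connection on infinite jets.

The flow of $\delta$ acts on jets of sections of $\cN$. Its generator is $\nabla_\delta+[\hat\delta,\cdot]$, as one checks on the jets $\hat\xi$ by (\ref{nabla}) and extends by the Leibniz rule. This operator preserves the order of vanishing at $w=0$, and on jets of order zero it is $[\delta,\cdot]$. By (d) it coincides with $\nabla_\delta$ on $\cV$. Thus evaluation $\cV\to\cN$ is a surjection that carries $\nabla_\delta$ to $[\delta,\cdot]$, and each truncation $\cV_j$ of $\cV$ is $\delta$-invariant in the bundle $J^j\cN$ of $j$-jets.

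\medskip
$\bullet$ \emph{Absence of poles.} By minimality, a proper Zariski closed subset of $V^\circ$ that is preserved by the local flow is empty. We apply this four times. First, $V^\circ$ is smooth. Second, $\cG'$ extends to a subbundle of $TV^\circ$, since the locus where its saturation is not a subbundle is preserved by the flow. So $\cN$ and the $J^j\cN$ are bundles on $V^\circ$. Third, each $\cV_j$ extends to a subbundle of $J^j\cN$, for the same reason. Fourth, the maps $\cV_{j+1}\to\cV_j$ and $\cV_j\to\cN$ have constant rank.

For $j$ large, $\cV_{j+1}\to\cV_j$ is therefore an isomorphism on $V^\circ$. The formula defining $\nabla$ gives an operator $J^{j+1}\cN\to\Omega^1\otimes J^j\cN$ without poles (the Spencer operator). Hence the connection on $\cV\simeq\cV_j$ has no pole on $V^\circ$.
\QED

\pfof{Theorem \ref{criterion}}
The coordinates of a nonconstant trajectory generate a foliated field. If this field lies in a flagged field, it is flagged by Proposition \ref{descent}. By Proposition \ref{special}, some minimal variety $V$ then contains a trajectory that generates a flagged field. By (H3) and (H2), $V$ has dimension at least $2$ and contains a zero $p$ of $\delta$. Let $\cV$ and $\cN$ be as in Lemma \ref{flat}.

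Put $S=\C[[t_1,t_2]]$. Lemma \ref{local}(ii) gives a morphism $\operatorname{Spec}S\to V$ that maps the punctured spectrum into $V^\circ$. Pull $\cV$ back to the punctured spectrum. Its module of sections is finitely generated and reflexive. It is therefore free, because $S$ is a regular local ring of dimension $2$. The covariant derivatives along $t_1$ and $t_2$ act on this module and commute. Integrating formal power series gives a horizontal basis.

Now restrict to the generic point of the curve $t_2=0$, with field $\C((t_1))$. This curve parametrizes the $a$-th axis. By Lemma \ref{local}(i), $\delta$ acts on it as $\frac{\mu_a}e\,t_1\,d/dt_1$. We have shown that $\cV$ becomes a trivial differential module over $\C((t_1))$. So does its nonzero quotient $\cN$.

On the other hand, along this axis $\cN$ is a subquotient of $T\C^d/\langle\delta\rangle$, with the Lie derivative. In the basis $(\partial/\partial v_j)_{j\neq a}$, the matrix of this derivative has entries in $\C[[t_1]]$ and constant term $\operatorname{diag}(-\mu_j)$. This module is thus regular singular, with exponents $-e\mu_j/\mu_a$ for $j\neq a$. A nonzero trivial subquotient requires an integer exponent \cite[Section 3.1]{PS}. This contradicts (H1).

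The last assertion follows from Proposition \ref{closed} and the remark on composita in its proof.
\QED

\section{Laplace series and generating functions}\label{secLaplace}

We now deduce the theorems of the introduction.

\subsection{Solutions of the differential equation}

\pfof{Theorem \ref{thODE}}
(i) If $y$ has a closed form, then so do the functions $u_k$, on a smaller disc. As $y$ is nontrivial, they parametrize a nonconstant trajectory of the field (\ref{delta}). This contradicts Theorems \ref{thH} and \ref{criterion}.

\medskip
(ii) Let $\overline\kk$ be an algebraic closure of $\kk$, with its derivation $\partial$. Let $I\subset\overline\kk[x_1,\dots,x_n]$ be the prime ideal of relations of $(x_1,\dots,x_n)$, and suppose that it has dimension $r\in\{1,2\}$. The ideal $I$ is stable under $D+\partial$, where $\partial$ acts on coefficients. Let $I_\infty$ be the ideal of the parts of highest weight of its elements. It has the same dimension $r$. Since $D$ raises weights by one and $\partial$ preserves them, $I_\infty$ is stable under $D$. So its components are cones invariant under $D$ and $E$. Such a cone lies in $x_1=0$ only if it is the origin.

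If $r=2$, a component of dimension $2$ gives a $\delta$-invariant curve over $\overline\kk$. This curve is defined over a countable algebraically closed field, which embeds in $\C$. As $\delta$ is defined over $\Q$, this contradicts Lemma \ref{nocurve}.

Let $r=1$, so that $I$ defines an affine curve. Take a place at infinity. Its leading coefficients for the weights give a nonzero point on the zero set of $I_\infty$. This set has dimension one, so $D$ and $E$ are proportional at that point. Hence $x_1$ has a pole at the place, and $u$ tends to some $p_\zeta$. Either $u=p_\zeta$ identically, or there is a Puiseux expansion
$$
u=p_\zeta+a\,x_1^{-\mu}+\cdots,\qquad a\in\overline\kk^{\,n-1}\setminus\{0\},\quad\mu\in\Q,\quad\mu>0 .
$$
The derivation acts on such series as $\partial+u_2x_1^2\,d/dx_1$. Comparing the terms in $x_1^{1-\mu}$ in (\ref{delta}) shows that $-\mu\zeta$ is an eigenvalue of $\delta$ at $p_\zeta$. So $-\mu$ is a real element of $\Lambda$, and $\mu=m+1$. In both cases
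$$
x_1x_3-x_2^2=x_1^4(u_3-u_2^2)=O(x_1^{3-m}).
$$
This regular function on the curve thus vanishes at every place at infinity, so it is zero. Then $y$ is trivial, a contradiction.

\medskip
Finally, let $\kk_0\subseteq\dots\subseteq\kk_s$ be differential fields, each of transcendence degree at most $2$ over the previous one, with $\kk_0$ generated by closed forms. If $y\in\kk_s$, then (ii) shows by descending induction that $y$ is algebraic over $\kk_0$. It then has a closed form on a smaller disc, which contradicts (i).
\QED

\subsection{The limit variable}

\pfof{Theorem \ref{thW}}
Let $W_k$ be the martingale limit for an ancestor of type $k$, and put $L_k(w)=\E e^{wW_k}$. By \cite[Section 8]{CLP}, these functions are holomorphic near $0$, we have $L_1(w)=1+w+O(w^2)$, and
$$
kL_k+\lambda_2wL_k'=kL_{k+1}\quad(1\leq k\leq n),\qquad L_m:=L_1^m .
$$
Hence the functions $x_k(z)=(-z)^{-k}L_k(z^{-\lambda_2})$ satisfy $x_k'=kx_{k+1}$, and $y=x_1$ solves (\ref{ode}). As $z\to+\infty$, we have $1/y=-z+z^{1-\lambda_2}(1+o(1))$ with $0<\Re\lambda_2<1$. So $1/y$ is not affine, and $y$ is nontrivial.

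Suppose that $L_1$, $L_1'$ and $L_1''$ satisfy a nonzero polynomial relation with closed form coefficients. Substitute $w=z^{-\lambda_2}$. We find that $y$ generates an extension of transcendence degree at most $2$ of a differential field generated by closed forms. This contradicts Theorem \ref{thODE}. The other two assertions are special cases, since a linear recurrence with polynomial coefficients for the moments would make $L_1$ holonomic.
\QED

\subsection{The composition vector}

\pfof{Theorem \ref{thGF}}
For $N<n$, the coefficient of $z^N$ in $\Phi$ is $s_{N+1}$. For $N\geq n$, the sizes of the $m$ subtrees of the root are uniformly distributed over the $\binom Nn$ possibilities, and the subtrees are independent given their sizes \cite{Mah}. Hence $y=\Phi(\cdot,s)$ is the solution of (\ref{ode}) with $x(0)=s$.

For $m=2$ we get $\Phi=s/(1-sz)$. For $m=3$ we have $y'^2=y^4+h$ with $h=s_2^2-s_1^4$. If $\phi$ is an elliptic function with $\phi'^2=\phi^4+1$, then locally
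$$
\Phi=h^{1/4}\,\phi\big(h^{1/4}z+\phi^{-1}(s_1h^{-1/4})\big),
$$
which is differentially algebraic.

Let $m\geq4$, and suppose that the partial derivatives of $\Phi$ generate a field of finite transcendence degree. Fix $s^0$ such that $\Phi(\cdot,s^0)$ is nontrivial, and let $\gamma(z)=(z,x(z,s^0))$. Algebraic relations survive restriction to $s=s^0$. So the Taylor coefficients of the local biholomorphism $(z,s)\mapsto(z,x(z,s))$ along $s=s^0$ lie in a field of finite transcendence degree. By (T1), its inverse gives a map $g(z,x)=s$ that is tame along $\gamma$. The kernel of $dg$ is spanned by $\partial/\partial z+D$. Restricting to the Zariski closure of $\gamma$ by (T3), we see that the field generated by $\gamma$ is flagged. It contains the coordinates $u_k$ of a nonconstant trajectory of $\delta$. This contradicts Theorems \ref{thH} and \ref{criterion}.
\QED

\begin{Rem}
Let $S_N$ be the space requirement, that is, the number of nonempty nodes after $N$ insertions. The same decomposition at the root shows that $F(z)=\sum_N\E(v^{S_N})z^N$ satisfies $F^{(n)}=n!\,vF^m$, so that $v^{1/n}F$ solves (\ref{ode}). For $m\geq4$ we have $F=1+vz+vz^2+\cdots$, and $1/F$ is affine only if $v^2=v$. By Theorem \ref{thODE}, this classical generating function has no closed form for any $v\neq0,1$.
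\end{Rem}

\begin{Rem}
Two questions are left open. For large $m$, Theorem \ref{thODE}(ii) bounds the transcendence degree from below by $3$, and we do not determine its exact value. This would require a classification of all invariant varieties of $\delta$. Also, Theorem \ref{thW} concerns the continuous-time limit, and we make no claim about the Laplace series of its discrete-time counterpart.
\end{Rem}

\end{document}
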